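\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\Vhom}{V-ho\-mo\-mor\-phism}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[Realizing dimension groups of finite index]%
{The realizable dimension groups with\\ an order-unit of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every cardinality, which dimension groups $G$ with an
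order-unit $e$ of index two come from regular rings and which come from
lattices. The group $G$ is $K_0$ of a unit-regular ring if and only if the
interval $[0,e]$ satisfies a uniform refinement property, and the ring may
then be taken to be an algebra over any given field. The cone $G^+$ is the
dimension monoid of a lattice if and only if some generating family in
$[0,e]$ satisfies the same property. Thus the obstruction by which Wehrung
answered a question of Goodearl is the only one. For order-units of any
finite index, we show that realizability over a field is equivalent to the
existence of a $G$-valued rank function on one explicitly presented algebra.
We also construct examples of cardinality $\aleph_2$. They show that the ring
and lattice problems have different answers at index two, that the answer for
rings depends on the characteristic at index four, and that the monoid of a
locally matricial algebra need not be measurable in Dobbertin's sense.
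\end{abstract}

\maketitle

\section*{Introduction}

The isomorphism classes of finitely generated projective right modules over a
ring~$R$ form a commutative monoid $V(R)$. Its counterpart for a lattice $L$
is Wehrung's \emph{dimension monoid} $\Dim L$, introduced in \cite{WDim}. This
monoid has one generator $\Delta(x,y)$ for each pair $x\leq y$ in $L$, subject
to
\[
\Delta(x,x)=0,\quad
\Delta(x,z)=\Delta(x,y)+\Delta(y,z)\ \ (x\leq y\leq z),\quad
\Delta(x\wedge y,x)=\Delta(y,x\vee y).
\]
If $R$ is von~Neumann regular and $L$ is modular, then $V(R)$ and $\Dim L$ are
conical refinement monoids. The realization problems of \cite{Good95} and
\cite{WDim} ask which monoids occur.

For positive cones of dimension groups, the difficulty lies in large
cardinalities. Goodearl and Handelman \cite[Theorem~1.5]{GoHa86} realized every
dimension group with at most $\aleph_1$ elements by a locally matricial
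algebra, and Wehrung \cite{NonMeas} found one with $\aleph_2$ elements that
comes from no regular ring. Goodearl \cite{Good94} realized all
lattice-ordered groups with an order-unit of finite index, whatever their
size, and asked about dimension groups with an order-unit of index~$2$.
Wehrung \cite{IndexTwo} answered with a group of this kind whose positive cone
is not even the dimension monoid of a lattice. He showed later that exchange
rings realize more groups of index~$2$ than regular rings do \cite{Lift}.
These results give sufficient conditions and counterexamples. As far as we
know, no necessary and sufficient condition has been available.

The proof in \cite{IndexTwo} ends by refuting a single inequality between
three interpolants. Our main result says that this inequality is the only
obstruction. Let $(a_\xi\mid\xi\in\Xi)$ be a family in the interval $[0,e]$ of
a partially ordered abelian group $G$. An \emph{overlap function} for this
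family is a map $c\colon\Xi\times\Xi\to G$ such that, for all
$\xi,\eta,\zeta\in\Xi$,
\begin{itemize}
\item[(O1)] $c(\xi,\xi)=a_\xi$ and $c(\xi,\eta)=c(\eta,\xi)$;
\item[(O2)] $0,\ a_\xi+a_\eta-e\ \leq\ c(\xi,\eta)\ \leq\ a_\xi,\ a_\eta$;
\item[(O3)] $c(\xi,\eta)+c(\eta,\zeta)\leq a_\eta+c(\xi,\zeta)$.
\end{itemize}
The existence of such a map is a variant of the uniform refinement properties
that Wehrung used as necessary conditions in \cite{NonMeas,UnifRef}.

\begin{main}
Let $G$ be a dimension group, of any cardinality, with an order-unit $e$ of
index at most~$2$.
\begin{itemize}
\item[\textup{(A)}] The cone $G^+$ is the dimension monoid of a lattice if and
only if some family in $[0,e]$ that generates the group $G$ has an overlap
function.
\item[\textup{(B)}] The ordered group $G$ is $K_0$ of a unit-regular ring if
and only if the whole interval $[0,e]$ has an overlap function. In that case
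the ring can be taken to be an algebra over any given field.
\end{itemize}
\end{main}

Theorems~\ref{T:Lat} and~\ref{T:Ring} are sharper statements. They show in
particular that once $G^+$ is the image of some $\Dim L$ or $V(R)$ under a
\Vhom, it is isomorphic to a monoid of the same kind. A conical refinement
monoid with an order-unit of finite index is always the positive cone of a
dimension group \cite[Corollary~3.12 and Proposition~3.13]{WDim}. Hence the
main theorem settles both realization problems for all monoids with an
order-unit of index at most~$2$.

The idea of the proof is as follows. At each integer-valued state where $e$
has dimension~$2$, an overlap function prescribes which of the $a_\xi$ are to
be represented by the same line of a plane. We put the lines in general
position subject to these coincidences. They then lift the lattice-ordered
quotient of $G$ modulo compact supports, and the required lattice or ring is a
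pullback.

For an order-unit of arbitrary finite index, Theorem~\ref{T:Rank} characterizes
realizability over a field $k$ by the existence of a $G$-valued rank function
on an explicitly presented $k$-algebra. This criterion is less elementary than
the one for index~$2$, and Theorem~\ref{T:Graph} explains why: any criterion
must decide whether an arbitrary finite graph can be represented by orthogonal
idempotents over a division algebra. We deduce that the conditions in (A) and
(B) are not equivalent (Corollary~\ref{C:Cycle}). We also obtain a group of
index~$4$ that is realizable exactly in characteristic different from~$2$, and
whose positive cone is not measurable (Corollary~\ref{C:KS}).

All our arguments use finiteness of the index. We do not settle the
realization problem for arbitrary countable conical refinement monoids; see
\cite{ABP,ABCPV} for progress on that question.

\section{Basic concepts}\label{S:Basic}

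A homomorphism $\mu\colon M\to N$ of commutative monoids is a \emph{\Vhom} if
every decomposition $\mu(m)=a+b$ is the image of a decomposition $m=m'+m''$.

We follow \cite{Gpoag} for ordered groups. A \emph{dimension group} is a
directed, unperforated partially ordered abelian group with interpolation. Its
positive cone has refinement and Riesz decomposition. An \emph{ideal} is a
directed convex subgroup, and the quotient of a dimension group by an ideal is
again a dimension group. We write $G_x$ for the ideal of $G$ generated by
$x\in G^+$. An element $e\in G^+$ has \emph{index at most $n$} if there is no
$x>0$ with $(n+1)x\leq e$. For a space $X$ and a ring $A$, we write $C(X,A)$
for the ring of locally constant maps from $X$ to~$A$.

We need the following properties of dimension monoids. They are proved in
\cite[Section~1, Propositions~2.1 and~2.4, Lemma~4.11, Theorem~5.4]{WDim}; for
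the form given here, see also \cite[Lemmas~1.1--1.3 and~6.1]{IndexTwo}.

\begin{lemma}\label{L:Dim}\hfill
\begin{itemize}
\item[\textup{(i)}] The functor $\Dim$ preserves finite products and direct
limits, and $\Delta(x,y)=0$ only if $x=y$.
\item[\textup{(ii)}] Every \Vhom\ $\Dim L\to G^+$ factors through a \Vhom\
$\mu\colon\Dim(L/\theta)\to G^+$ with $\mu^{-1}\set{0}=\set{0}$, for some
congruence $\theta$ of~$L$.
\item[\textup{(iii)}] If $L$ is modular, then $\Dim L$ has refinement, and
every summand of $\Delta(u,v)$ is a sum of elements $\Delta(x,y)$ with
$u\leq x\leq y\leq v$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:Distr}
Let $Y$ be a Boolean space, and identify its clopen sets with their
characteristic functions. Let $D$ be a $0,1$-sublattice of the Boolean algebra
of clopen sets that generates this algebra. Then $\Delta(x,y)\mapsto y-x$
defines an isomorphism $\Dim D\cong C(Y,\ZZ)^+$.
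\end{lemma}

\begin{proof}
By taking direct limits, we may suppose that $D$ is finite. Each prime interval
of $D$ is then perspective to an interval $[j_*,j]$, where $j$ is
join-irreducible with lower cover $j_*$. So the $\Delta(j_*,j)$ generate
$\Dim D$. Their images $j-j_*$ are the distinct atoms, which freely generate
$C(Y,\ZZ)^+$.
\end{proof}

Rings are unital, and the zero ring is allowed. The functor $V$ preserves
finite products and direct limits. The next lemma collects Lemma~1.3,
Theorems~1.11 and~2.3, Proposition~2.6, and Theorem~4.5 of \cite{GvnRR}.

\begin{lemma}\label{L:Reg}\hfill
\begin{itemize}
\item[\textup{(i)}] If $J$ is an ideal of $R$, and both $J$ and $R/J$ are
regular, then $R$ is regular.
\item[\textup{(ii)}] Let $P$ be a finitely generated projective module over a
regular ring. Then $P$ is isomorphic to a finite direct sum of principal right
ideals. The finitely generated submodules of $P$ are direct summands, and they
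form a lattice under sum and intersection.
\item[\textup{(iii)}] A regular ring $R$ is unit-regular if and only if $V(R)$
is cancellative. In that case $V(R)\cong K_0(R)^+$.
\end{itemize}
\end{lemma}

We say that a ring $R$ \emph{realizes} $(G,e)$ if some isomorphism
$V(R)\cong G^+$ sends $[R]$ to~$e$. For regular rings, the choice of the
order-unit does not affect realizability: if $V(R)\cong G^+$ and $e$
corresponds to $[P]$, then the endomorphism ring of $P$ realizes $(G,e)$.

Section~\ref{S:Graphs} uses the following theorem of Hajnal and M\'at\'e, see
\cite[Theorem~46.2]{EHMR}.

\begin{lemma}\label{L:Free}
Let $|X|\geq\aleph_2$, and let $\Psi$ assign a finite subset of $X$ to each
two-element subset of $X$. Then there are arbitrarily large finite sets
$Z\subseteq X$ such that $\Psi(\set{\xi,\eta})\cap Z\subseteq\set{\xi,\eta}$
for all distinct $\xi,\eta\in Z$.
\end{lemma}

\section{The top layer of a dimension group of finite index}\label{S:Top}

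In this section $n\geq1$, and $G$ is a dimension group with an order-unit $e$
of index at most $n$. We put
\[
T=\setm{x\in G^+}{nx\leq e},\qquad G^x=G_{e-nx}\ \ (x\in T),\qquad
I=\bigcup_{x\in T}G_x.
\]

\begin{lemma}\label{L:Top}\hfill
\begin{itemize}
\item[\textup{(i)}] $G=G_x\oplus G^x$ as ordered groups, for each $x\in T$.
\item[\textup{(ii)}] The set $T$ is upward directed, so $I$ is an ideal.
\item[\textup{(iii)}] For each $x\in T$ there is a Boolean space $X$ with
$(G_x,x)\cong(C(X,\ZZ),1)$.
\item[\textup{(iv)}] The image of $e$ in $G/I$ has index at most $n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $0\leq z\leq x,\,e-nx$, then $(n+1)z\leq e$, so $z=0$. By Riesz
decomposition, $G_x^+\cap(G^x)^+=\set{0}$. Let $g\in G_x\cap G^x$. Each of the
two ideals contains an upper bound of $\set{0,g}$, and interpolating below
these two bounds shows that $g\leq0$. The same holds for $-g$, so $g=0$.
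Finally, each element of $G^+$ lies below a multiple of $nx+(e-nx)$, hence
belongs to $G_x^++(G^x)^+$.

(ii) Let $x,y\in T$, and write $y=y'+y''$ in $G_x\oplus G^x$. From $ny\leq e$
we get $ny'\leq nx$ and $ny''\leq e-nx$. So $x+y''$ is an element of $T$ above
$x$ and $y$.

(iii) If $z\geq0$ and $2z\leq x$, then $(n+1)z\leq 2nz\leq e$. So $x$ has
index at most~$1$, and (i), applied to $(G_x,x)$, gives $G_x=G_s\oplus G_{x-s}$
whenever $0\leq s\leq x$. Hence positive nonzero elements $s_1,\dots,s_r$ with
sum $x$ generate a copy of $\ZZ^r$ with the componentwise order. By Riesz
decomposition and refinement, $G_x$ is the directed union of these subgroups.
Therefore $[0,x]$ is a Boolean algebra, and its Stone space is as required.

(iv) Suppose that $g\geq0$ and $ng\leq e+i$, where $i\in G_x$ and $x\in T$. The
component $g''$ of $g$ in $G^x$ satisfies $ng''\leq e-nx$. So $g''\in T$, and
$g\in I$.
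\end{proof}

We write $\ol{g}$ for the image of $g$ in $G/I$. Let $U$ be the set of all
positive homomorphisms $u\colon G\to\ZZ$ such that $u(e)=n$ and $u(x)=1$ for
some $x\in T$. We give $U$ the coarsest topology for which all the maps
$\hat g\colon u\mapsto u(g)$, for $g\in G$, are locally constant. For $x\in T$
the map $\hat x$ takes values in $\set{0,1}$, and we put
\[
U_x=\setm{u\in U}{u(x)=1}.
\]
The members of $U_x$ vanish on $G^x$, so they are exactly the point evaluations
of $G_x\cong C(X,\ZZ)$. The other members of $U$ vanish on $G_x$. Thus $U$ is
the directed union of the compact clopen sets $U_x$, we have
$G_x\cong C(U_x,\ZZ)$, and the component of $g$ in $G_x$ is the restriction of
$\hat g$ to $U_x$. We say that a statement holds for \emph{almost all} $u$ if
it holds outside some $U_x$. For example, if $g\in I$, then $u(g)=0$ for
almost all~$u$.

\begin{lemma}\label{L:Patch}
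Let $g\in G$.
\begin{itemize}
\item[\textup{(i)}] $g\geq0$ if and only if $\ol{g}\geq0$ and $\hat g\geq0$. In
particular, $\ol{g}$ and $\hat g$ determine~$g$.
\item[\textup{(ii)}] If $f\in C(U,\ZZ)$ and $f(u)=u(g)$ for almost all $u$,
then there is $h\in G$ with $\ol{h}=\ol{g}$ and $\hat h=f$.
\item[\textup{(iii)}] $g\geq0$ if and only if $v(g)\geq0$ for every positive
homomorphism $v\colon G\to\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\ol{g}\geq0$, then the component of $g$ in $G^x$ is positive for some
$x\in T$. If $\hat g\geq0$, then so is its component in $G_x$. This proves (i).
In (ii), the map $f-\hat g$ vanishes outside some $U_x$, so it comes from an
element of $G_x$. Statement (iii) follows from (i) and
Lemma~\ref{L:Top}(iv) by induction on $n$, since a group with an order-unit of
index~$0$ is zero.
\end{proof}

We shall apply the next lemma three times, to a monoid $M$ of the form $\Dim L$
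or $V(R)$.

\begin{lemma}\label{L:Glue}
Let $\mu\colon M\to G^+$ be a homomorphism of commutative monoids. Suppose that
\begin{itemize}
\item[\textup{(a)}] for each $x\in T$ there is a decomposition
$M=M_x\oplus M^x$ such that $\mu$ maps $M_x$ bijectively onto $G_x^+$ and maps
$M^x$ into $G^x$;
\item[\textup{(b)}] every element of $(G/I)^+$ has the form $\ol{\mu(m)}$;
\item[\textup{(c)}] if $\ol{\mu(m)}=\ol{\mu(m')}$, then $m$ and $m'$ have the
same component in $M^x$ for some $x\in T$.
\end{itemize}
Then $\mu$ is an isomorphism.
\end{lemma}

\begin{proof}
If $\mu(m)=\mu(m')$, then $m$ and $m'$ agree in some $M^x$ by (c), and they
agree in $M_x$ by (a). Now let $g\in G^+$. By (b), there are $m\in M$ and
$x\in T$ with $g-\mu(m)\in G_x$. By (a), we can change the component of $m$ in
$M_x$ so that $\mu(m)=g$.
\end{proof}

\section{Overlap functions from lattices and rings}\label{S:Nec}

In this section $G$ is any dimension group with an order-unit $e$. A
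\emph{valuation} on a bounded lattice $L$ is an order-preserving map
$h\colon L\to G$ with $h(0)=0$, $h(1)=e$, and
\[
h(x)+h(y)=h(x\wedge y)+h(x\vee y)\quad\text{for all }x,y\in L.
\]

\begin{lemma}\label{L:Val}
If $h$ is a valuation on $L$, then $c(x,y)=h(x\wedge y)$ is an overlap function
for the family $(h(x)\mid x\in L)$.
\end{lemma}

\begin{proof}
Conditions (O1) and (O2) are clear. For (O3),
\[
h(x\wedge y)+h(y\wedge z)
=h\bigl((x\wedge y)\vee(y\wedge z)\bigr)+h(x\wedge y\wedge z)
\leq h(y)+h(x\wedge z).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:NecLat}
Let $L$ be a lattice and $\mu\colon\Dim L\to G^+$ a \Vhom\ whose image contains
$e$. Then some family in $[0,e]$ that generates $G$ has an overlap function.
\end{lemma}

\begin{proof}
We first reduce to the modular case, as in \cite[Lemma~6.1]{IndexTwo}. By
Lemma~\ref{L:Dim}(ii), we may suppose that $\mu^{-1}\set{0}=\set{0}$. Let
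$x\leq x'$ have the same meet $o$ and the same join with some element $y$. Then
$\Delta(o,x)=\Delta(y,x\vee y)=\Delta(o,x')$. Cancelling in $G$ gives
$\mu\Delta(x,x')=0$, so $x=x'$. Hence $L$ is modular.

Choose $m=\sum_{i<r}\Delta(u_i,v_i)$ with $\mu(m)=e$. By the defining relations
of $\Dim L$, the formula $h(x)=\sum_{i<r}\mu\Delta(u_i,x_i)$ gives a valuation
on the lattice $\prod_{i<r}[u_i,v_i]$. Every $a\in[0,e]$ is the image of a
summand of $m$. By Lemma~\ref{L:Dim}(iii), it is therefore a sum of elements
$\mu\Delta(x,y)$ with $u_i\leq x\leq y\leq v_i$ for some $i$, and each of these
is a difference of two values of $h$. As $[0,e]$ generates $G$, so do the
values of $h$. Now apply Lemma~\ref{L:Val}.
\end{proof}

\begin{lemma}\label{L:NecRing}
Let $R$ be a regular ring and $\mu\colon V(R)\to G^+$ a \Vhom\ whose image
contains $e$. Then $[0,e]$ has an overlap function.
\end{lemma}

\begin{proof}
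Let $e=\mu[P]$. By Lemma~\ref{L:Reg}(ii), the map $Q\mapsto\mu[Q]$ is a
valuation on the lattice of finitely generated submodules of $P$. It takes
every value in $[0,e]$, because $\mu$ is a \Vhom. Choose one submodule for each
value and apply Lemma~\ref{L:Val}.
\end{proof}

\section{Lines in general position}\label{S:Lines}

In this section and the next, $G$ is a dimension group with an order-unit $e$
of index at most~$2$, and we use the notation of Section~\ref{S:Top} with
$n=2$. The order-unit $\ol{e}$ of $G/I$ has index at most~$1$. So
Lemma~\ref{L:Top}(iii), applied to $G/I$, identifies this group with
$C(Y,\ZZ)$ for a Boolean space $Y$. The interval $\cB=[0,\ol{e}]$ is the
Boolean algebra of clopen subsets of~$Y$.

Fix a family $(a_\xi\mid\xi\in\Xi)$ in $[0,e]$ with an overlap function $c$.
For $u\in U$, put $\Xi_u=\setm{\xi\in\Xi}{u(a_\xi)=1}$. For
$\xi,\eta\in\Xi_u$, condition (O2) gives $u(c(\xi,\eta))\in\set{0,1}$, and we
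write
\[
\xi\sim_u\eta\quad\Longleftrightarrow\quad u(c(\xi,\eta))=1.
\]
By (O1) and (O3), this is an equivalence relation on $\Xi_u$. For fixed $\xi$
and $\eta$, each of the conditions $\xi\in\Xi_u$ and $\xi\sim_u\eta$ defines a
clopen subset of $U$.

Let $\Lambda_u$ be the modular lattice of length two whose atoms are the
classes $[\xi]_u$ of $\sim_u$ together with three further symbols $p$, $q$,
$r$. We write $|\omega|$ for the height of an element $\omega$ in a lattice of
length two. For $\xi\in\Xi$, define
\[
\lambda_\xi(u)=0,\ [\xi]_u,\ \text{or }1
\quad\text{according as}\quad u(a_\xi)=0,\ 1,\ \text{or }2.
\]
The key point is that, almost everywhere, the $\lambda_\xi$ satisfy every
lattice relation that holds between the $\ol{a}_\xi$.

\begin{lemma}\label{L:Key}
Let $F\subseteq\Xi$ be finite, and let $\cB_F$ be the Boolean subalgebra of
$\cB$ generated by $\setm{\ol{a}_\xi}{\xi\in F}$. There are $0,1$-lattice
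homomorphisms $\varphi_u\colon\cB_F\to\Lambda_u$, defined for almost all $u$,
such that
\begin{itemize}
\item[\textup{(i)}] $\varphi_u(\ol{a}_\xi)=\lambda_\xi(u)$ for all $\xi\in F$;
\item[\textup{(ii)}] for each $g\in G$ with $\ol{g}\in\cB_F$, we have
$|\varphi_u(\ol{g})|=u(g)$ for almost all $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Lift each atom $\gamma$ of $\cB_F$ to an element $b_\gamma\in G^+$. For
$d\in\cB_F$, let $b_d$ be the sum of the $b_\gamma$ over the atoms
$\gamma\leq d$. Evaluating (O2) at the points of $Y$ shows that
$\ol{c(\xi,\eta)}=\ol{a}_\xi\wedge\ol{a}_\eta$. Hence almost all $u$ satisfy
the finitely many equations
\[
u(b_{\ol{e}})=2,\qquad u(a_\xi)=u(b_{\ol{a}_\xi}),\qquad
u(c(\xi,\eta))=u(b_{\ol{a}_\xi\wedge\ol{a}_\eta})\qquad(\xi,\eta\in F).
\]
Fix such a $u$. The nonnegative integers $u(b_\gamma)$ have sum $2$. Let
$\alpha,\beta$ be the list of atoms in which each $\gamma$ occurs
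$u(b_\gamma)$ times. Define a Boolean homomorphism
$\chi\colon\cB_F\to\set{0,1}^2$ by letting the coordinates of $\chi(d)$ record
whether $\alpha\leq d$ and whether $\beta\leq d$. Then $u(b_d)=|\chi(d)|$ for
all $d\in\cB_F$.

It follows that $\xi\in F$ belongs to $\Xi_u$ exactly when $\chi(\ol{a}_\xi)$
is an atom, and that two such indices are equivalent exactly when they give the
same atom. So there is a $0,1$-lattice embedding
$\iota\colon\set{0,1}^2\to\Lambda_u$ with
$\iota\chi(\ol{a}_\xi)=\lambda_\xi(u)$ for all $\xi\in F$; here we send $(1,0)$
to $p$, and $(0,1)$ to $q$, if the atom in question is not of the form
$\chi(\ol{a}_\xi)$. The map $\varphi_u=\iota\chi$ satisfies (i). It satisfies
(ii) because $g-b_{\ol{g}}\in I$.
\end{proof}

We now assemble the $\Lambda_u$ into a lattice. The \emph{basic sections} are
the $\lambda_\xi$ and the constants $0$, $1$, $p$, $q$, $r$. Let $S$ be the set
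of all $\sigma\in\prod_{u\in U}\Lambda_u$ that agree with a basic section on
each piece of some finite clopen partition of $U$. The heights of basic
sections, and the coincidences between them, are given by clopen conditions. So
$S$ is a $0,1$-sublattice of the product, and $|\sigma|\in C(U,\ZZ)$ for all
$\sigma\in S$. For $x\in T$, let $S_x$ be the lattice of restrictions to $U_x$
of members of $S$.

\begin{lemma}\label{L:LocLat}
The rule $\Delta(\sigma,\tau)\mapsto|\tau|-|\sigma|$ defines an isomorphism
$\Dim S_x\cong C(U_x,\ZZ)^+$.
\end{lemma}

\begin{proof}
The rule defines a homomorphism $\nu$, since each $\Lambda_u$ is modular. For a
clopen set $W\subseteq U_x$, write $\Delta_W(\sigma,\tau)$ for the value of
$\Delta$ on the sections obtained from $\sigma$ and $\tau$ by setting them to
$0$ outside $W$. As $\Dim$ preserves finite products, $\Dim S_x$ is generated
by the elements $\Delta_W(0,\sigma)$ and $\Delta_W(\sigma,1)$, where $\sigma$
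is a basic section that is an atom throughout $W$.

If two such sections $\sigma$, $\tau$ differ throughout $W$, then
$\Delta_W(0,\sigma)=\Delta_W(\tau,1)$. Apply this first to the pairs among $p$,
$q$, $r$, and then to $\lambda_\xi$ and $p$. It shows that all the generators
attached to $W$ are equal to one element $\delta(W)$. The map $\delta$ is
additive on disjoint unions, so it extends to a surjective homomorphism
$C(U_x,\ZZ)^+\to\Dim S_x$. This is a right inverse of $\nu$, so $\nu$ is
bijective.
\end{proof}

Next, let $k$ be a field. Let $K_u$ be the field of rational functions over $k$
in independent variables $t_\omega$, one for each atom $\omega$ of $\Lambda_u$.
We identify $\omega$ with the line spanned by $(1,t_\omega)$, so that
$\Lambda_u$ becomes a $0,1$-sublattice of the subspace lattice of $K_u^2$.

Let $\cK$ be the set of all $f\in\prod_{u\in U}K_u$ that are given, on each
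piece $W$ of some finite clopen partition of $U$, by a formula
\[
f(u)=f_W(t_{[\xi_1]_u},\dots,t_{[\xi_m]_u}).
\]
Here $f_W$ is a rational function over $k$, and the indices
$\xi_1,\dots,\xi_m$ belong to $\Xi_u$ and are pairwise inequivalent for every
$u\in W$. Let $\cK_x$ be the set of restrictions to $U_x$ of members of $\cK$.

\begin{lemma}\label{L:LocRing}
The set $\cK$ is a commutative regular $k$-algebra, and the pointwise rank of a
matrix over $\cK$ is locally constant. Pointwise rank defines an isomorphism
$V(M_2(\cK_x))\cong C(U_x,\ZZ)^+$.
\end{lemma}

\begin{proof}
Take finitely many members of $\cK$. Refine their partitions until membership
in $\Xi_u$ and the relation $\sim_u$ are constant on each piece, for all the
indices involved. Choose representatives of the classes on each piece. This
exhibits $\cK$, and likewise $\cK_x$, as a directed union of finite products of
fields, with one factor for each piece of a clopen partition. All the
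assertions follow.
\end{proof}

\section{Proof of the main theorem}\label{S:Main}

Recall that $e$ has index at most~$2$. Part (A) of the main theorem is
contained in the following result.

\begin{theorem}\label{T:Lat}
The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] There are a lattice $L$ and a \Vhom\ $\Dim L\to G^+$ whose
image contains $e$.
\item[\textup{(ii)}] Some family in $[0,e]$ that generates the group $G$ has an
overlap function.
\item[\textup{(iii)}] Some family in $[0,e]$ whose image generates the Boolean
algebra $\cB$ has an overlap function.
\item[\textup{(iv)}] There are a bounded modular lattice $L$ and an isomorphism
$\Dim L\cong G^+$ that sends $\Delta(0,1)$ to $e$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Lemma~\ref{L:NecLat}, and (iv)$\Rightarrow$(i) is
trivial. A subset of $\cB$ that generates the group $C(Y,\ZZ)$ separates the
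points of $Y$, so it generates $\cB$. This gives (ii)$\Rightarrow$(iii).

Assume (iii), and apply Section~\ref{S:Lines} to the given family. Let $D$ be
the $0,1$-sublattice of $\cB$ generated by the $\ol{a}_\xi$. Let $S_\infty$ be
the quotient of $S$ by equality almost everywhere, and write $\sigma_\infty$
for the class of $\sigma$. By Lemma~\ref{L:Key}(i), there is a $0,1$-lattice
homomorphism $\varphi\colon D\to S_\infty$ with
$\varphi(\ol{a}_\xi)=(\lambda_\xi)_\infty$ for all $\xi$. Put
\[
L=\setm{(d,\sigma)\in D\times S}{\varphi(d)=\sigma_\infty}.
\]
This is a bounded modular lattice.

Let $(d,\sigma)\in L$, and let $g\in G$ be a lift of $d$. Write $d$ as a
lattice polynomial in finitely many $\ol{a}_\xi$. Lemma~\ref{L:Key} then gives
$\sigma(u)=\varphi_u(d)$ and $|\sigma(u)|=u(g)$ for almost all $u$. By
Lemma~\ref{L:Patch}, there is a unique $h(d,\sigma)\in G$ whose image in $G/I$
is $d$ and whose associated function on $U$ is $|\sigma|$. By
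Lemma~\ref{L:Patch}(i), the map $h$ is a valuation. Hence there is a
homomorphism $\mu\colon\Dim L\to G^+$ with $\mu\Delta(y,z)=h(z)-h(y)$, and
$\mu\Delta(0,1)=e$.

We verify the hypotheses of Lemma~\ref{L:Glue}. For $x\in T$, let $L^x$ be the
lattice of all pairs $(d,\sigma|_{U\setminus U_x})$ with $(d,\sigma)\in L$.
Membership in $L$ does not depend on the values of $\sigma$ on $U_x$. So
$L\cong S_x\times L^x$, and $\Dim L\cong\Dim S_x\oplus\Dim L^x$. By
Lemma~\ref{L:LocLat}, $\mu$ maps the first summand bijectively onto $G_x^+$. It
maps the second summand to elements that vanish on $U_x$, that is, into $G^x$.
This is~(a).

The projections $L^x\to D$ are onto, and two members of $L$ with the same first
coordinate have the same image in some $L^x$. So $D$ is the direct limit of the
$L^x$, and $\Dim D$ is the direct limit of the $\Dim L^x$, along surjective
maps. Under the isomorphism $\Dim D\cong(G/I)^+$ of Lemma~\ref{L:Distr}, the
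canonical map $\Dim L\to\Dim D$ becomes $m\mapsto\ol{\mu(m)}$. This gives (b)
and (c). Therefore $\mu$ is an isomorphism.
\end{proof}

Part (B) is contained in the next result.

\begin{theorem}\label{T:Ring}
For every field $k$, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] There are a regular ring $R$ and a \Vhom\ $V(R)\to G^+$
whose image contains $e$.
\item[\textup{(ii)}] The interval $[0,e]$ has an overlap function.
\item[\textup{(iii)}] Some family in $[0,e]$ whose image is all of $\cB$ has an
overlap function.
\item[\textup{(iv)}] The pair $(G,e)$ is realized by a unit-regular $k$-algebra
that embeds in the $2\times2$ matrices over a commutative regular $k$-algebra.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Lemma~\ref{L:NecRing}, and (iv)$\Rightarrow$(i) is
trivial. If $0\leq\ol{g}\leq\ol{e}$, then the component of $g$ in a suitable
$G^x$ is a lift of $\ol{g}$ to $[0,e]$. This gives (ii)$\Rightarrow$(iii).

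Assume (iii). Passing to a subfamily, we may suppose that $\Xi=\cB$ and
$\ol{a}_\alpha=\alpha$ for all $\alpha\in\cB$. Define $\pi_\alpha(u)$ to be
the projection of $K_u^2$ onto $\lambda_\alpha(u)$ along
$\lambda_{\neg\alpha}(u)$ if these subspaces are complementary, and $0$
otherwise. Then $\pi_\alpha$ is an idempotent of $M_2(\cK)$.

Let $F$ be a finite Boolean subalgebra of $\cB$. By Lemma~\ref{L:Key}, for
almost all $u$ the map $\alpha\mapsto\lambda_\alpha(u)$ is a $0,1$-lattice
homomorphism on $F$. For such $u$, the space $K_u^2$ is the direct sum of the
$\lambda_\gamma(u)$ over the atoms $\gamma$ of $F$, and the $\pi_\gamma(u)$ are
the projections of this decomposition. Moreover, for each $\alpha\in F$,
\begin{equation}\label{Eq:Proj}
\pi_\alpha(u)=\sum_{\gamma\leq\alpha}\pi_\gamma(u)
\qquad\text{and}\qquad
\operatorname{rank}\pi_\alpha(u)=u(a_\alpha).
\end{equation}
Let $J_0$ be the ideal of all members of $M_2(\cK)$ that vanish almost
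everywhere. The algebra $C(Y,k)$ is the directed union of the linear spans of
the finite subalgebras $F$. So we obtain a unital $k$-algebra homomorphism
\[
\psi\colon C(Y,k)\to M_2(\cK)/J_0,\qquad\psi(\alpha)=\pi_\alpha+J_0.
\]
Put
\[
R=\setm{(f,m)\in C(Y,k)\times M_2(\cK)}{\psi(f)=m+J_0}.
\]
This algebra embeds in $M_2(C(Y,k)\times\cK)$. The ideal $J=\set{0}\times J_0$
and the quotient $R/J\cong C(Y,k)$ are regular, so $R$ is regular.

For $x\in T$, let $z_x\in J$ be the central idempotent given by the
characteristic function of $U_x$. Then $Rz_x\cong M_2(\cK_x)$, and $J$ is the
directed union of the $Rz_x$. Consequently
\begin{equation}\label{Eq:Lim}
\varinjlim_{x\in T}V(R(1-z_x))\cong V(R/J)\cong C(Y,\ZZ)^+=(G/I)^+.
\end{equation}

Let $E$ be an idempotent matrix over $R$. Its class in $(G/I)^+$ is a finite
sum $\sum_i\alpha_i$ of members of $\cB$. By \eqref{Eq:Lim}, the matrices $E$
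and $\bigoplus_i(\alpha_i,\pi_{\alpha_i})$ become equivalent over some
$R(1-z_x)$. By \eqref{Eq:Proj}, the rank of $E$ at $u$ is
$u(\sum_ia_{\alpha_i})$ for almost all $u$. Lemma~\ref{L:Patch} now gives a
unique $\mu[E]\in G^+$ whose image in $G/I$ is the class of $E$ and whose
associated function on $U$ is the pointwise rank of $E$. By uniqueness,
$\mu\colon V(R)\to G^+$ is a homomorphism, and $\mu[R]=e$.

By Lemma~\ref{L:LocRing}, the decompositions $V(R)=V(Rz_x)\oplus V(R(1-z_x))$
satisfy condition (a) of Lemma~\ref{L:Glue}. Conditions (b) and (c) follow from
\eqref{Eq:Lim}. Hence $\mu$ is an isomorphism, and $R$ is unit-regular by
Lemma~\ref{L:Reg}(iii).
\end{proof}

Condition (iii) involves only one element for each member of $\cB$. So at
index~$2$, the bound $\aleph_1$ of Goodearl and Handelman need only be imposed
on $G/I$.

\begin{corollary}\label{C:Small}
If $|G/I|\leq\aleph_1$, then $(G,e)$ is realized by a unit-regular algebra over
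every field, whatever the cardinality of $G$.
\end{corollary}

\begin{proof}
Let $H$ be an elementary substructure of $(G,e)$, of cardinality at most
$\aleph_1$, that contains a lift to $[0,e]$ of each member of $\cB$. It is a
dimension group, so it is $K_0$ of a locally matricial algebra by
\cite[Theorem~1.5]{GoHa86}. By Lemma~\ref{L:NecRing}, the set $H\cap[0,e]$ has
an overlap function. This is condition (iii) of Theorem~\ref{T:Ring}.
\end{proof}

\section{Order-units of arbitrary finite index}\label{S:Rank}

For higher index we replace overlaps by ranks of matrices. The following is the
usual notion of a Sylvester rank function (see \cite{Scho}), with values in an
ordered group.

\begin{definition}
Let $G$ be a dimension group with order-unit $e$. A \emph{$G$-valued rank
function} on a ring $A$ is a map $\rho$ from the rectangular matrices over $A$
to $G^+$ such that $\rho(0)=0$, $\rho(1)=e$, and
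\[
\rho(XY)\leq\rho(X),\rho(Y),\qquad
\rho(X)+\rho(Y)=\rho\begin{pmatrix}X&0\\0&Y\end{pmatrix}
\leq\rho\begin{pmatrix}X&Z\\0&Y\end{pmatrix}
\]
for all matrices of suitable sizes. It is \emph{faithful} if it vanishes on no
nonzero element of $A$. An $m\times m$ matrix $X$ is \emph{full} if
$\rho(X)=me$.
\end{definition}

The axioms imply that $\rho(X+Y)\leq\rho(X)+\rho(Y)$. So the elements of rank
zero form an ideal, and $\rho$ induces a faithful rank function on the
quotient. Equivalent idempotent matrices have the same rank, so $\rho$ also
induces a homomorphism $\rho_*\colon V(A)\to G^+$. If an idempotent matrix $z$
commutes with a square matrix $X$, then each of $X$ and $Xz\oplus X(1-z)$ is a
two-sided multiple of the other, whence
\begin{equation}\label{Eq:Split}
\rho(X)=\rho(Xz)+\rho(X(1-z)).
\end{equation}
Conversely, let $R$ be regular and let $\mu\colon V(R)\to G^+$ be a
homomorphism with $\mu[R]=e$. By Lemma~\ref{L:Reg}(ii), applying $\mu$ to the
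column module of a matrix gives a $G$-valued rank function on $R$.

The next algebra is an instance of Bergman's universal constructions
\cite{Berg}.

\begin{definition}
For a field $k$, let $A_k(G,e)$ be the $k$-algebra with the following
presentation. The generators are idempotents $p_a$, for $a\in[0,e]$, and the
entries of a $1\times2$ matrix $s_{a,b}$ and a $2\times1$ matrix $t_{a,b}$, for
all $a,b\geq0$ with $a+b\leq e$. The relations are
\[
p_0=0,\qquad p_e=1,\qquad s_{a,b}t_{a,b}=p_{a+b},\qquad
t_{a,b}s_{a,b}=p_a\oplus p_b.
\]
\end{definition}

Each element of $G^+$ is a sum of elements of $[0,e]$, and any two such
expressions have a common refinement. So $a\mapsto[p_a]$ extends to a
homomorphism $G^+\to V(A_k(G,e))$.

\begin{theorem}\label{T:Rank}
Let $G$ be a dimension group with an order-unit $e$ of finite index, and let
$k$ be a field. Then $(G,e)$ is realized by a unit-regular $k$-algebra if and
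only if $A_k(G,e)$ has a $G$-valued rank function $\rho$ with $\rho(p_a)=a$ for
all $a\in[0,e]$.
\end{theorem}

The reason is that inverting the full matrices already produces the ring. No
inner inverses or further isomorphisms have to be adjoined, as the next lemma
shows.

\begin{lemma}\label{L:Auto}
Suppose that $e$ has finite index. Let $\rho$ be a faithful $G$-valued rank
function on a ring $A$ such that every full matrix is invertible. Suppose that
there is a homomorphism $\sigma\colon G^+\to V(A)$ with $\rho_*\sigma$ the
identity and $\sigma(e)=[A]$. Then $A$ is regular and $\rho_*$ is an
isomorphism.
\end{lemma}

\begin{proof}
We argue by induction on a bound $n$ for the index. If $n=0$, then $G=0$ and
$A=0$. Let $n\geq1$, and use the notation of Section~\ref{S:Top}.

Let $x\in T$. Since $[A]=n\sigma(x)+\sigma(e-nx)$, there are idempotents
$z_x\in A$ and $q\in z_xAz_x$ such that
\[
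z_xA\cong(qA)^n,\qquad[q]=\sigma(x),\qquad[1-z_x]=\sigma(e-nx).
\]
The elements of $z_xA(1-z_x)$ and of $(1-z_x)Az_x$ have rank in
$G_x\cap G^x=\set{0}$. So $z_x$ is central, and $Az_x\cong M_n(E)$, where
$E=qAq$. By \eqref{Eq:Split}, an element of $A$ lies in $Az_x$ exactly when its
rank lies in $G_x$. Hence the $Az_x$ form a directed family, whose union is
$J=\setm{a\in A}{\rho(a)\in I}$.

Let $a\in E$, and put $s=\rho(a)\leq x$. Since $[q]=\sigma(s)+\sigma(x-s)$,
there is an idempotent $f\in E$ with $[f]=\sigma(s)$ and $\rho(q-f)=x-s$. The
ranks of $a(q-f)$ and $(q-f)a$ lie below both $s$ and $x-s$, so they vanish by
Lemma~\ref{L:Top}(iii). Thus $a=faf$. By \eqref{Eq:Split}, the element
$a+1-f$ has rank $s+(e-s)=e$, so it is invertible. Hence $a$ is invertible in
$fAf$, and $aE=fE$.

This shows that $E$ is regular, and therefore so are $Az_x$ and $J$. Together
with Lemma~\ref{L:Reg}(ii), it also shows that $V(Az_x)\cong V(E)$ is generated
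by the $\sigma(s)$ with $0\leq s\leq x$. Therefore $\rho_*$ maps $V(Az_x)$
bijectively onto $G_x^+$. It maps $V(A(1-z_x))$ into $G^x$, so condition (a) of
Lemma~\ref{L:Glue} holds.

The function $\rho$ induces a faithful $(G/I)$-valued rank function on $A/J$.
As $\sigma(I^+)$ vanishes in $V(A/J)$, the map $\sigma$ induces a section
$(G/I)^+\to V(A/J)$. Let $X$ be an $m\times m$ matrix over $A$ that is full
modulo $J$. Then $me-\rho(X)\in G_x$ for some $x\in T$. By \eqref{Eq:Split},
the matrix $X(1-z_x)+z_x1_m$ is full, hence invertible. So $X$ is invertible
modulo $J$.

By Lemma~\ref{L:Top}(iv), the induction hypothesis applies to $A/J$. So $A/J$
is regular, and hence so is $A$. Moreover, $\rho_*$ induces an isomorphism from
$V(A/J)=\varinjlim V(A(1-z_x))$ onto $(G/I)^+$. This gives conditions (b) and
(c) of Lemma~\ref{L:Glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Rank}}]
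Put $B=A_k(G,e)$. If a regular $k$-algebra $R$ realizes $(G,e)$, then there is
a homomorphism $B\to R$ that sends each $p_a$ to an idempotent of class $a$.
The rank function of $R$ pulls back to $B$.

Conversely, let $\rho$ be given. Let $B_\Sigma$ be the universal localization
of $B$ at the set $\Sigma$ of full matrices. We use two known facts.
\begin{itemize}
\item[(1)] \emph{Cramer's rule} \cite[Chapter~4]{Scho}. For each matrix $X$
over $B_\Sigma$ there are $m\geq0$, a matrix $X'$ over $B$, and invertible
matrices $P$, $Q$ over $B_\Sigma$ such that $P(X\oplus1_m)Q$ is the image
of~$X'$.
\item[(2)] \emph{Schofield's theorem} \cite[Theorem~7.4]{Scho}, see also
\cite{Li}. A Sylvester rank function with values in $\frac1N\ZZ$ extends to the
universal localization at any set of matrices that are full for it.
\end{itemize}
Let $v\colon G\to\ZZ$ be a nonzero positive homomorphism. By (2), applied to
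$v\rho/v(e)$, the function $v\rho$ extends to a rank function $\rho_v$ on
$B_\Sigma$. In the notation of (1), we have $\rho_v(X)=v(\rho(X')-me)$. By
Lemma~\ref{L:Patch}(iii), the element $\rho(X')-me$ depends only on $X$, and it
defines a $G$-valued rank function on $B_\Sigma$ that extends $\rho$.

If $X$ is full, then $X'\in\Sigma$, so $X$ is invertible. Let $R$ be the
quotient of $B_\Sigma$ by the ideal of elements of rank zero. It satisfies the
hypotheses of Lemma~\ref{L:Auto}, with $\sigma$ induced by $a\mapsto[p_a]$. So
$R$ is regular and realizes $(G,e)$. It is unit-regular by
Lemma~\ref{L:Reg}(iii).
\end{proof}

\section{Dimension groups attached to finite graphs}\label{S:Graphs}

Fix $n\geq2$ and a finite graph $\Gamma$ with more than $n$ vertices, all of
whose cliques have at most $n$ vertices. We also write $\Gamma$ for the vertex
set. For a division ring $D$, a \emph{representation} of $\Gamma$ in $M_n(D)$
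is a family $(P_v\mid v\in\Gamma)$ of idempotents of rank one such that
$P_vP_w=0$ whenever $v$ and $w$ are adjacent. We shall encode the existence of
representations in a dimension group. The construction is a simple case of the
condensates of Gillibert and Wehrung \cite{Larder}, used for nonstable
$K$-theory in~\cite{Lift}.

For each $t\subseteq\Gamma$ we define a simplicial group $H_t$, an order-unit
$e_t$, and elements $\varepsilon_v\in H_t$ for $v\in t$.
\begin{itemize}
\item[---] If $t$ is a clique (possibly empty), then the basis of $H_t$
consists of the $\varepsilon_v$, together with one more element in case
$|t|<n$. We let $e_t$ be the sum of the basis.
\item[---] Otherwise $H_t=\ZZ$, $e_t=n$, and $\varepsilon_v=1$ for all $v\in t$.
\end{itemize}
For $t\subseteq t'$ there is a unique homomorphism $H_t\to H_{t'}$ that
preserves the order-unit and each $\varepsilon_v$ with $v\in t$. It is
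positive.

Fix a set $X$ with $|X|\geq\aleph_2$. Below, $s$ ranges over the partial maps
from $\Gamma$ to $X$, and $H_s$, $e_s$ stand for $H_t$, $e_t$ with $t$ the
domain of $s$. For a finite set $F\subseteq X$, we write $s_F$ for the
restriction of $s$ to $s^{-1}[F]$, and we put
\[
G(F)=\prod_{s=s_F}H_s.
\]
For $g\in G(F)$ and arbitrary $s$, let $g_s\in H_s$ be the image of the
coordinate $g_{s_F}$. This defines order-embeddings $G(F)\to G(F')$ for
$F\subseteq F'$. Their direct limit $G(\Gamma,n)$ is a dimension group of
cardinality $|X|$, and $e=(e_s)_s$ is an order-unit of index at most $n$.

Following Dobbertin \cite{Dobb}, we call $(G^+,e)$ \emph{measurable} if there
is a finitely additive map $m$ from a Boolean algebra to $G^+$, with $m(1)=e$,
that vanishes only at $0$ and lifts every decomposition $m(b)=a+a'$ to a
partition of $b$. See \cite{BIS} for the role of this notion in the theory of
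type monoids.

\begin{theorem}\label{T:Graph}
Let $G=G(\Gamma,n)$ and let $k$ be a field.
\begin{itemize}
\item[\textup{(i)}] The pair $(G,e)$ is realized by a regular ring if and only
if $\Gamma$ has a representation in $M_n(D)$ for some division ring $D$. The
same holds with regular $k$-algebras and division $k$-algebras.
\item[\textup{(ii)}] The pair $(G,e)$ is realized by a locally matricial
$k$-algebra if and only if $\Gamma$ has a representation in $M_n(k)$.
\item[\textup{(iii)}] If $(G^+,e)$ is measurable, then $\Gamma$ is
$n$-colorable.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(P_v)$ be a representation in $M_n(D)$, where $D$ is a division
$k$-algebra; recall that every division ring is an algebra over its center. If
$t$ is a clique, let $A_t$ be the $k$-span of $1$ and the $P_v$ with $v\in t$.
Otherwise let $A_t=M_n(D)$. The functor $K_0$ takes the inclusions between the
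$A_t$ to the given maps between the $H_t$. Repeating the construction of $G$
with $A_t$ in place of $H_t$ yields a direct limit of semisimple $k$-algebras
that realizes $(G,e)$. It is locally matricial if $D=k$.

We turn to the converses and to (iii). For $v\in\Gamma$ and $\xi\in X$, let
$a_{v,\xi}\in G(\set{\xi})$ have coordinate $\varepsilon_v$ at $s$ if
$s(v)=\xi$, and coordinate $0$ otherwise. Suppose that $R$ is a regular ring
with a $G$-valued rank function $\rho$ and with idempotents $q_{v,\xi}$ of rank
$a_{v,\xi}$. This holds if $R$ realizes $(G,e)$. It also holds if $R$ is the
Boolean ring of a measure as in (iii), since the measure extends additively to
$V(R)$.

For distinct $\xi,\eta\in X$, choose a finite set $F=\Psi(\set{\xi,\eta})$
containing $\xi$ and $\eta$ such that $G(F)$ contains the ranks of
$q_{v,\xi}q_{w,\eta}$ and $q_{v,\eta}q_{w,\xi}$ for all $v,w\in\Gamma$. Let $Z$
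be given by Lemma~\ref{L:Free}, with $|Z|=|\Gamma|$, and let
$s\colon\Gamma\to Z$ be a bijection. As $\Gamma$ is not a clique, $H_s=\ZZ$. So
$N(\,\cdot\,)=\rho(\,\cdot\,)_s$ is a $\ZZ$-valued rank function on $R$ with
$N(1)=n$. Let $\ol{R}$ be the quotient on which $N$ is faithful, and let $P_v$
be the image of $q_{v,s(v)}$ in $\ol{R}$. Then $N(P_v)=1$, so $P_v$ generates a
simple right ideal of the regular ring $\ol{R}$.

Let $v$ and $w$ be adjacent. Put $b=\rho(q_{v,s(v)}q_{w,s(w)})$ and
$F=\Psi(\set{s(v),s(w)})$. Then $b\in G(F)$, and $s_F$ has domain $\set{v,w}$.
Since $0\leq b\leq a_{v,s(v)},a_{w,s(w)}$, the coordinate $b_{s_F}$ lies below
the two distinct basis elements $\varepsilon_v$ and $\varepsilon_w$ of
$H_{\set{v,w}}$. So it is zero, hence $b_s=0$, and $P_vP_w=0$.

If $R$ is Boolean, then the $P_v$ are atoms of $\ol{R}$, and adjacent vertices
give different atoms. As $\ol{R}$ has at most $n$ atoms, this proves (iii).

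Suppose that $R$ realizes $(G,e)$. Let $x\in G(Z)$ have coordinate $1$ at $s$
and $0$ elsewhere. Then $nx\leq e$, so $R\cong(qR)^n\oplus q'R$ for idempotents
$q$ and $q'$ with $N(q)=1$ and $N(q')=0$. Hence $\ol{R}\cong M_n(D)$, where
$D=\ol{q}\,\ol{R}\,\ol{q}$ is a division ring, and $(P_v)$ is a representation
of $\Gamma$. If $R$ is a $k$-algebra, then so is $D$. If $R$ is locally
matricial over $k$, then so is $D$, which forces $D=k$.
\end{proof}

Our first application separates the two halves of the main theorem.

\begin{corollary}\label{C:Cycle}
There is a dimension group of cardinality $\aleph_2$, with an order-unit of
index~$2$, whose positive cone is the dimension monoid of a bounded modular
lattice but is not isomorphic to $V(R)$ for any regular ring $R$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a cycle of length five, let $|X|=\aleph_2$, and put
$G=G(\Gamma,2)$. In a representation in $M_2(D)$, adjacent vertices satisfy
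$P_w=1-P_v$. Going round the cycle gives $P_v=1-P_v$, which is impossible for
an idempotent of a nonzero ring. By Theorem~\ref{T:Graph}, no regular ring
realizes $(G,e)$.

Let $\Lambda$ be the lattice of length two whose atoms are the vertices of
$\Gamma$. Consider all maps $f$ from the partial maps $s$ to $\Lambda$ such
that
\begin{itemize}
\item[---] $f(s)$ is $0$, $1$, or a vertex in the domain of $s$;
\item[---] for some finite $F\subseteq X$, we have $f(s)=f(s_F)$ for all $s$.
\end{itemize}
They form a bounded lattice under the pointwise operations. Let $h(f)\in G$
have coordinate $0$, $e_s$, or $\varepsilon_v$ at $s$, according as $f(s)$ is
$0$, $1$, or $v$. For distinct $v,w\in t$ we always have
$\varepsilon_v+\varepsilon_w=e_t$, so $h$ is a valuation. Its values generate
$G$, because $e_t$ and the $\varepsilon_v$ generate $H_t$. Now apply
Lemma~\ref{L:Val} and Theorem~\ref{T:Lat}.
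\end{proof}

The second application shows that the field independence in
Theorem~\ref{T:Ring} fails at index~$4$.

\begin{corollary}\label{C:KS}
There is a dimension group $G$ of cardinality $\aleph_2$, with an order-unit
$e$ of index~$4$, such that
\begin{itemize}
\item[\textup{(i)}] $(G,e)$ is realized by a locally matricial algebra over
every field of characteristic different from $2$;
\item[\textup{(ii)}] $(G,e)$ is realized by no regular ring of
characteristic~$2$;
\item[\textup{(iii)}] $(G^+,e)$ is not measurable.
\end{itemize}
\end{corollary}

\begin{proof}
We use the Kochen--Specker configuration found by Cabello, Estebaranz, and
Garc\'\i a-Alcaine \cite{CEG}:
\[
\begin{array}{llll}
(0,0,0,1)&(0,0,1,0)&(1,1,0,0)&(1,-1,0,0)\\
(0,0,0,1)&(0,1,0,0)&(1,0,1,0)&(1,0,-1,0)\\
(1,-1,1,-1)&(1,-1,-1,1)&(1,1,0,0)&(0,0,1,1)\\
(1,-1,1,-1)&(1,1,1,1)&(1,0,-1,0)&(0,1,0,-1)\\
(0,0,1,0)&(0,1,0,0)&(1,0,0,1)&(1,0,0,-1)\\
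(1,-1,-1,1)&(1,1,1,1)&(1,0,0,-1)&(0,1,-1,0)\\
(1,1,-1,1)&(1,1,1,-1)&(1,-1,0,0)&(0,0,1,1)\\
(1,1,-1,1)&(-1,1,1,1)&(1,0,1,0)&(0,1,0,-1)\\
(1,1,1,-1)&(-1,1,1,1)&(1,0,0,1)&(0,1,-1,0)
\end{array}
\]
Each of the nine rows is an orthogonal basis of $\mathbb{Q}^4$, and each of the
eighteen vectors occurs in exactly two rows. Let $\Gamma$ be the orthogonality
graph of these vectors, let $|X|=\aleph_2$, and put $G=G(\Gamma,4)$.

The squared lengths of the vectors are $1$, $2$, and $4$. So the orthogonal
projections onto them represent $\Gamma$ in $M_4(k)$ whenever $k$ has
characteristic different from $2$. In any representation, the four idempotents
of a row have sum $1$. Adding the nine rows gives $2\sum_vP_v=9$, which is
impossible in characteristic~$2$. In particular, $\Gamma$ is not $4$-colorable,
since a coloring would give a representation by diagonal matrices over the
two-element field. All three statements now follow from
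Theorem~\ref{T:Graph}.
\end{proof}

The condition in Theorem~\ref{T:Rank} is necessary for every dimension group
with order-unit, whereas our proof of sufficiency is an induction on the index.
This suggests the following question.

\begin{problem}
Let $G$ be a dimension group with an arbitrary order-unit $e$. Suppose that
$A_k(G,e)$ has a $G$-valued rank function $\rho$ with $\rho(p_a)=a$ for all
$a\in[0,e]$. Is $(G,e)$ realized by a regular $k$-algebra?
\end{problem}

\end{document}
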